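\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}

\title{Dirac-type theorems from Laplacian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of order $n$ with minimum degree $\delta$ and Laplacian eigenvalues $0=\mu_1\le\mu_2\le\cdots\le\mu_n$. We show that several classical theorems on graphs with $\delta\ge n/2$ remain true, with the same constants, when $n$ is replaced by $\mu_n$. In particular, if $\delta\ge\mu_n/2$ and $\mu_2\ge2$, then $G$ has a $k$-factor for every $k\le\frac12\big(\delta+\sqrt{\mu_n(2\delta-\mu_n)}\big)$ with $kn$ even. All three bounds are best possible. Thus the eigenratio $\mu_2/\mu_n\ge1/2$ forces $k$-factors for all admissible $k\le\delta/2$, whereas Gu and Haemers required $\mu_2/\mu_n\ge k/(k+1)$. We also extend Schrijver's permanent bound to all graphs with $\delta\ge\mu_n/2$, and we obtain an asymptotically sharp Laplacian version of Dirac's bound on the circumference.
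\end{abstract}

\section{Introduction}
In what follows $G=(V,E)$ is a simple graph with $n$ vertices and at least one edge. We write $d(v)$ for the degree of $v$ and $\delta$ for the minimum degree. For disjoint $X,Y\subset V$, the number of edges between $X$ and $Y$ is $e(X,Y)$, and $\partial X=e(X,V\setminus X)$. A {\bf $k$-factor} is a $k$-regular spanning subgraph.

Dirac~\cite{Dirac} proved that a graph with $n\ge3$ and $\delta\ge n/2$ is Hamiltonian, and that every $2$-connected graph has a cycle of length at least $\min\{n,2\delta\}$. Much more is now known about graphs with $\delta\ge n/2$. They have $k$-factors for $k$ up to $\frac12\big(\delta+\sqrt{n(2\delta-n)}\big)$, subject to parity. This goes back to Katerinis~\cite{Kat}; see also~\cite{CKO}. Cuckler and Kahn~\cite{CK} showed that they have a fractional perfect matching whose entropy is at least that of the uniform one in a $\delta$-regular graph.

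The {\bf Laplacian matrix} of $G$ is $L=D-A$, with $A$ the adjacency matrix and $D$ the diagonal matrix of degrees. Its eigenvalues are $0=\mu_1\le\mu_2\le\cdots\le\mu_n$. We use the following standard facts (see \cite{BH12,Fiedler}). We have $d(v)+1\le\mu_n\le n$ for every vertex $v$, and $\mu_2\le\delta$ unless $G$ is complete. For $x\in\mathbb R^V$ and $X\subset V$,
\begin{equation}\label{form}
\sum_{uv\in E}(x_u-x_v)^2\le\mu_n\sum_{v\in V}x_v^2
\qquad\text{and}\qquad
\partial X\ge\mu_2\,\frac{|X|(n-|X|)}{n}.
\end{equation}

Brouwer and Haemers~\cite{BH05} proved that a graph of even order with $\mu_2/\mu_n\ge1/2$ has a perfect matching. Gu and Haemers~\cite{GH} bounded the toughness in terms of the {\bf eigenratio} $\mu_2/\mu_n$. They deduced that $\mu_2/\mu_n\ge k/(k+1)$ forces a $k$-factor when $n>k$ and $kn$ is even, and they proposed a further study of the eigenratio. Both conjectures in their paper have since been settled. Greaves and Zhu~\cite{GZ} proved that the toughness is at least $\mu_2/(\mu_n-\delta)$. Ma, Tang, Wang and Zheng~\cite{MTWZ}, using~\cite{DMMPS}, showed that an eigenratio sufficiently close to $1$ forces a Hamilton cycle. However, the ratio $k/(k+1)$ cannot be lowered by way of toughness alone, because the toughness bound is tight and no toughness below $k$ guarantees a $k$-factor~\cite{EJKS}.

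Here we bypass toughness and show that $\mu_n$ can take the place of $n$ in Dirac-type theorems, with $\mu_2$ serving only as a connectivity condition. The hypothesis $\delta\ge\mu_n/2$ holds for all graphs with $\delta\ge n/2$, for all regular graphs, and for all graphs with eigenratio at least $1/2$. The quotient $\delta/\mu_n$ has appeared before in bounds on the independence number~\cite{GN,LLT} and the fractional matching number~\cite{XZS}, and our starting point is the same kind of test vector.

The results are stated in Section~\ref{results}. Section~\ref{tools} collects the tools and Section~\ref{proofs} contains the proofs. Section~\ref{appls} gives applications to other kinds of factors. We do not obtain a Hamilton cycle under our hypotheses, and we end with this as a conjecture.

\section{Results}\label{results}
Our main theorem holds for graphs of every order and every density.

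\begin{theorem}\label{factor}
Suppose that $\delta\ge\mu_n/2$ and $\mu_2\ge2$. Then $G$ has a $k$-factor for every positive integer $k$ such that $kn$ is even and
\begin{equation}\label{kmax}
k\le\frac{\delta+\sqrt{\mu_n(2\delta-\mu_n)}}{2}.
\end{equation}
\end{theorem}

Every graph satisfies $\mu_2\ge2\delta+2-n$ (see~\cite{Fiedler}), and the right side of (\ref{kmax}) is decreasing in $\mu_n$. Since $\mu_n\le n$, Theorem~\ref{factor} contains the factor theorem for graphs with $\delta\ge n/2$. In terms of eigenvalues only, it gives the following.

\begin{corollary}\label{ratio}
If $G$ is not complete and $\mu_2/\mu_n\ge1/2$, then $G$ has a $k$-factor for every positive integer $k$ that satisfies {\rm(\ref{kmax})} and has $kn$ even. This includes all such $k$ with
\[
k\le\frac{\mu_2+\sqrt{\mu_n(2\mu_2-\mu_n)}}{2}.
\]
\end{corollary}

The next theorem is a counting result. The permanent $\per A$ is the number of permutations of $V$ that map every vertex to a neighbor.

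\begin{theorem}\label{perm}
If $\delta\ge\mu_n/2$, then there is a symmetric doubly stochastic matrix $Q$, supported on the edges of $G$, with $\sum_{u,v}Q_{uv}^2\le n/\delta$. If also $\delta\ge2$, then
\begin{equation}\label{schrijver}
\per A\ge\left(\frac{(\delta-1)^{\delta-1}}{\delta^{\delta-2}}\right)^{n}\ge\left(\frac{\delta}{e}\right)^n.
\end{equation}
\end{theorem}

For regular graphs, (\ref{schrijver}) is Schrijver's bound~\cite{Sch}, whose base is optimal. By Jensen's inequality the matrix $Q$ satisfies $-\sum Q_{uv}\log Q_{uv}\ge n\log\delta$. For $\delta\ge n/2$ this is the entropy bound of Cuckler and Kahn.

When $\delta<\mu_n/2$ there need not be any regular factor, but $\delta/\mu_n$ still behaves like $\delta/n$.

\begin{theorem}\label{match}
If $\mu_2\ge2$, then $G$ has a matching with at least $(n-1)\min\{\frac12,\frac{\delta}{\mu_n}\}$ edges.
\end{theorem}

\begin{theorem}\label{cycle}
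For every $\eps>0$ there is a $\delta_0$ such that every graph with $\delta\ge\delta_0$ and $\mu_2/\mu_n\ge\eps$ has a cycle of length at least
\[
\left(\min\left\{1,\frac{2\delta}{\mu_n}\right\}-\eps\right)n.
\]
\end{theorem}

Gu and Liu~\cite{GL} proved the bound of Theorem~\ref{match} with $\mu_2$ in place of $\delta$. For $2\le s\le n/2$, the graph $K_{s,n-s}$ has $\delta=\mu_2=s$, $\mu_n=n$, matching number $s$ and circumference $2s$. So Theorem~\ref{match} is tight, and Theorem~\ref{cycle} is tight up to the term $\eps n$.

We now show that each of the three bounds in Theorem~\ref{factor} is best possible. First, $K_{s,s+1}$ has $\mu_n=2\delta+1$ and no $k$-factor for any $k\ge1$.

Second, let $s<t$ and $n=s+t$ be such that $r=t(t-s)/n$ is an even integer. Join an independent set of size $s$ completely to an $r$-regular graph $H$ of order $t$. Then $\mu_n=n$ and $\delta=s+r=(s^2+t^2)/n$, so the right side of (\ref{kmax}) equals $t^2/n$. A $k$-factor must satisfy $k(t-s)\le rt$, which is exactly $k\le t^2/n$. If $H$ is quasirandom, then $\mu_2=\delta-o(n)$. Hence the last bound of Corollary~\ref{ratio} is asymptotically sharp for every eigenratio between $1/2$ and $1$.

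Third, fix $s\ge3$ and $1<y<2s/(s+2)$. Let $c$ be large and odd, and put $j=\lfloor yc/s\rfloor$. Attach $s+2$ copies of $K_c$, all in the same way, to an independent set $S$ of size $s$. Do this so that each vertex of $S$ has $j$ neighbors in each copy, and each vertex $v$ of a copy has $y_v\in\{1,2\}$ neighbors in $S$. The graph has even order, $\delta=c$, and no perfect matching. Up to an error of norm $O(\sqrt c)$, its Laplacian is the direct sum of $j(s+2)I_s$ and the Laplacians of the cliques. So $\mu_n=j(s+2)+O(\sqrt c)<2\delta$, and all but $s+2$ eigenvalues are at least $c-O(\sqrt c)$. The vectors that vanish on $S$ and sum to zero over the copies contribute $s+1$ times the least eigenvalue of $L(K_c)+\mathrm{diag}(y_v)$, which is $y+O(1/c)$. Therefore $\mu_2=y+O(1/c)$, and this can be arbitrarily close to $2$.

\section{Tools}\label{tools}
For disjoint $S,T\subset V$ we put
\begin{equation}\label{w}
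w(S,T)=\sum_{v\in T}d_{G-S}(v)\ \ge\ \delta|T|-e(S,T).
\end{equation}
Components are identified with their vertex sets. The following criteria are due to Berge, Tutte~\cite{Tutte} and Lov\'asz~\cite{Lov}, respectively; see also~\cite{LP}.

\begin{theorem}\label{criteria}
\begin{itemize}
\item[\normalfont(i)] A maximum matching misses exactly $\max_S\{o(G-S)-|S|\}$ vertices, where $o(G-S)$ is the number of components of $G-S$ of odd order.
\item[\normalfont(ii)] Let $q(S,T)$ be the number of components $C$ of $G-(S\cup T)$ with $k|C|+e(C,T)$ odd, and let
\[
\eta(S,T)=k|S|-k|T|+w(S,T)-q(S,T).
\]
Then $\eta(S,T)\equiv kn\pmod 2$. Moreover, $G$ has a $k$-factor if and only if $\eta(S,T)\ge0$ for all disjoint $S,T$.
\item[\normalfont(iii)] For positive integers $a<b$, $G$ has a spanning subgraph with all degrees in $[a,b]$ if and only if $b|S|-a|T|+w(S,T)\ge0$ for all disjoint $S,T$.
\end{itemize}
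\end{theorem}

Gurvits derived the next inequality from the work of Schrijver~\cite{Sch}. We use the convention $0^0=1$.

\begin{theorem}[Gurvits~\cite{Gur}]\label{gurvits}
If $A$ is a square $(0,1)$-matrix and $Q$ is a doubly stochastic matrix that vanishes wherever $A$ does, then
\[
\per A\ge\prod_{u,v}Q_{uv}^{-Q_{uv}}(1-Q_{uv})^{1-Q_{uv}}.
\]
\end{theorem}

The eigenvalues enter the factor theorems through two lemmas.

\begin{lemma}\label{test}
Let $M\ge\mu_n$, let $\alpha,\beta\ge0$, and let $S,T\subset V$ be disjoint. For every component $C$ of $G-(S\cup T)$ choose a real number $z_C$, and put
\[
\Phi_C=(\alpha-z_C)^2e(C,T)+(\beta+z_C)^2e(C,S)-Mz_C^2|C|.
\]
Then
\[
(\alpha+\beta)^2e(S,T)+\sum_C\Phi_C\le M\left(\alpha^2|T|+\beta^2|S|\right).
\]
\end{lemma}

\begin{proof}
Apply (\ref{form}) to the vector that equals $\alpha$ on $T$, $-\beta$ on $S$, and $z_C$ on $C$.
\end{proof}

Note that $\Phi_C\ge0$ if $z_C=0$. Our other choices of $z_C$ rest on the identity
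\begin{equation}\label{opt}
y(1+z)^2-Mz^2=\frac{My}{M-y}\qquad\text{for }0<y<M\text{ and }z=\frac{y}{M-y}.
\end{equation}

\begin{lemma}\label{boundary}
Suppose that $\mu_2\ge2$, and let $W\subset V$. For a component $C$ of $G-W$ put $y_C=\max\{2,\delta+1-|C|\}$. Then
\begin{equation}\label{numeric}
(|C|+1)y_C\ge2\delta\qquad\text{and}\qquad |C|y_C\ge\delta.
\end{equation}
Moreover, $\partial C\ge|C|y_C$ holds for all components but at most one.
\end{lemma}

\begin{proof}
Put $c=|C|$. If $c\ge\delta-1$, then $(c+1)y_C\ge2\delta$. For $1\le c\le\delta-1$, the function $(c+1)(\delta+1-c)$ is concave and equals $2\delta$ at both ends. This proves the first inequality, and the second follows because $2c\ge c+1$.

Every vertex of $C$ has at least $\delta+1-c$ neighbors outside $C$. If two components $C,C'$ had $\partial C<2|C|$ and $\partial C'<2|C'|$, then $\mathbf 1_C/|C|-\mathbf 1_{C'}/|C'|$ would be orthogonal to $\mathbf 1$ and have Rayleigh quotient less than $2$. This contradicts $\mu_2\ge2$.
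\end{proof}

We call a component {\bf ordinary} if $\partial C\ge|C|y_C$. If there is a component that is not ordinary, we always give it $z_C=0$.

\section{Proofs}\label{proofs}
We begin with matchings, which also settles the case $k=1$ of Theorem~\ref{factor}.

\begin{proof}[Proof of Theorem~\ref{match}]
The statement is clear for $K_2$, so we may assume $\delta\ge2$. Put $M=\max\{\mu_n,2\delta\}$. Let $S$ be a proper subset of $V$, and let $G-S$ have $p+1$ components. Consider an ordinary component $C$, and write $c=|C|$ and $y=y_C$. Then $y\le\delta<M$, and by (\ref{numeric}),
\[
cy(M-\delta)-\delta(M-y)=(M-2\delta)(cy-\delta)+\delta\big((c+1)y-2\delta\big)\ge0.
\]
We use Lemma~\ref{test} with $T=\emptyset$, $\beta=1$ and $z_C=y/(M-y)$. By (\ref{opt}) and the last inequality,
\[
\Phi_C\ge\frac{Mcy}{M-y}\ge\frac{M\delta}{M-\delta}.
\]
At least $p$ components are ordinary, so $|S|\ge p\delta/(M-\delta)$. Equivalently, $|S|\ge(p+|S|)\delta/M$. Since $p+|S|\le n-1$, we get
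\[
o(G-S)-|S|\le1+(p+|S|)-2|S|\le1+(n-1)\left(1-\frac{2\delta}{M}\right).
\]
By Theorem~\ref{criteria}(i), a maximum matching has at least $(n-1)\delta/M$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factor}]
If $k=1$, then $n$ is even and Theorem~\ref{match} gives a perfect matching. So let $k\ge2$. Since $\mu_n>\delta$ and $\mu_n(2\delta-\mu_n)=\delta^2-(\mu_n-\delta)^2$, we have $k\le\delta-1$. Put
\[
h=\max\{k,\delta/2\},\quad \alpha=\sqrt{\delta-h},\quad \beta=\sqrt h,\quad M=(\alpha+\beta)^2=\delta+2\sqrt{h(\delta-h)}.
\]
By (\ref{kmax}) we have $(2h-\delta)^2\le\delta^2-(\mu_n-\delta)^2$, that is, $(\mu_n-\delta)^2\le4h(\delta-h)$. Hence
\[
\mu_n\le M\le2\delta.
\]

Choose disjoint $S,T$ with $\eta(S,T)$ minimum and, subject to this, with $|T|$ maximum. (Extremal choices of this kind are standard; compare~\cite{KW}.) For any numbers $z_C$, Lemma~\ref{test} and (\ref{w}) give
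\[
w(S,T)\ge h(|T|-|S|)+\frac1M\sum_C\Phi_C.
\]
We multiply by $k/h\le1$ and use $w(S,T)\ge0$ to obtain
\begin{equation}\label{eta}
\eta(S,T)\ge\frac{k}{hM}\sum_C\Phi_C-q(S,T).
\end{equation}
We claim that for every ordinary component $C$ we can choose $z_C$ so that $\Phi_C\ge hM/k$. Then Lemma~\ref{boundary} and (\ref{eta}) give $\eta(S,T)\ge-1$. As $\eta(S,T)$ is even, it is nonnegative, and the theorem follows from Theorem~\ref{criteria}(ii).

Suppose first that $k\le\delta-2$, and take $z_C=0$. Since $\beta\ge\alpha$, we have
\[
\Phi_C\ge(\delta-h)\,\partial C\ge(\delta-h)\delta.
\]
If $h=k$, this is at least $2\delta\ge M=hM/k$. If $h=\delta/2$, it equals $h\delta\ge hM/2\ge hM/k$.

Now let $k=\delta-1$. Then $h=k$ and $\alpha=1\le\beta$, and we need $\Phi_C\ge M$. If $|C|\ge\delta$, then $z_C=0$ gives $\Phi_C\ge\partial C\ge2\delta\ge M$. So assume $c=|C|\le\delta-1$, and write $y=y_C=\delta+1-c$. Moving a vertex $v\in C$ into $T$ lowers $q(S,T)$ by at most one. By parity and the choice of $(S,T)$,
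\[
2\le\eta(S,T\cup\{v\})-\eta(S,T)\le d_{G-S}(v)-k+1.
\]
Thus $d_{G-S}(v)\ge\delta$ for all $v\in C$, and so $e(C,T)\ge cy$. As $y\le\delta<M$, we may take $z_C=-y/(M-y)$. Dropping the term with $e(C,S)$ and using (\ref{opt}), we find
\[
\Phi_C\ge\frac{Mcy}{M-y}\ge M,
\]
because $(c+1)y\ge2\delta\ge M$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ratio}]
We have $\delta\ge\mu_2\ge\mu_n/2$, and the right side of (\ref{kmax}) is increasing in $\delta$. It remains to check that $\mu_2\ge2$. Otherwise $\mu_n<4$, so $G$ is connected with maximum degree at most $2$. It is neither complete nor $C_4$, so it is a path with $n\ge3$ or a cycle with $n\ge5$. These graphs have $\mu_2<3/2\le\mu_n/2$, a contradiction.
\end{proof}

For Theorem~\ref{perm} we need a test vector that is a nonlinear function of the dual variables of a quadratic program. We write $x_+=\max\{x,0\}$.

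\begin{proposition}\label{dual}
If $\delta\ge\mu_n/2$, then every $a\in\mathbb R^V$ satisfies
\[
\frac12\sum_{uv\in E}(1+a_u+a_v)_+^2\ge\frac{n\delta}{4}+\delta\sum_{v\in V}a_v.
\]
\end{proposition}

\begin{proof}
Let $B(s)=\frac12(1+s)_+^2-\frac12-s$. Thus $B(s)=s^2/2$ for $s\ge-1$, and $B(s)=-s-\frac12$ for $s\le-1$. In particular $0\le B(-|s|)\le B(s)$. Let $g$ be the odd function with $g(x)=\frac12\sqrt{B(-2x)}$ for $x\ge0$. It is increasing and concave on $[0,\infty)$, and $g(0)=0$. We have
\[
|g(x)+g(y)|\le2g\left(\frac{|x+y|}{2}\right)\qquad\text{for all real }x,y.
\]
For equal signs this is concavity. For opposite signs, subadditivity bounds the left side by $g(|x+y|)$, and then by the right side. Hence $(g(x)+g(y))^2\le B(-|x+y|)\le B(x+y)$. With $\psi(x)=\frac14+x+2g(x)^2$, this can be written as
\begin{equation}\label{pointwise}
\tfrac12(1+x+y)_+^2\ge\psi(x)+\psi(y)-\big(g(x)-g(y)\big)^2.
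\end{equation}
The function $\psi$ is nonnegative, since $\psi(x)=\frac14(1+2x)_+^2$ for $x\le0$. Summing (\ref{pointwise}) over the edges and using (\ref{form}), we get
\begin{align*}
\frac12\sum_{uv\in E}(1+a_u+a_v)_+^2&\ge\delta\sum_v\psi(a_v)-\mu_n\sum_vg(a_v)^2\\
&=\frac{n\delta}{4}+\delta\sum_va_v+(2\delta-\mu_n)\sum_vg(a_v)^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perm}]
Consider the problem of minimizing $\frac12\sum_{e\in E}q_e^2$ subject to $q\ge0$ and $\sum_{e\ni v}q_e=1$ for all $v$. Its Lagrange dual function is
\[
\Lambda(f)=\sum_vf_v-\frac12\sum_{uv\in E}(f_u+f_v)_+^2\qquad(f\in\mathbb R^V).
\]
Substituting $f_v=(\frac12+a_v)/\delta$, we see from Proposition~\ref{dual} that $\Lambda(f)\le n/(4\delta)$ for all $f$. The problem is feasible, for otherwise Farkas' lemma gives an $f$ with $\sum_vf_v>0$ and $f_u+f_v\le0$ on all edges, and $\Lambda$ is unbounded on its positive multiples. By strong duality, the minimum is at most $n/(4\delta)$. A minimizer $q$ gives the required matrix, with $Q_{uv}=Q_{vu}=q_{uv}$.

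Now let $\delta\ge2$, and put
\[
\phi(x)=-\log x+\frac{(1-x)\log(1-x)}{x}=-\log x-1+\sum_{j\ge1}\frac{x^j}{j(j+1)}.
\]
The series shows that $\phi$ is convex on $(0,1]$ and decreasing on $(0,\frac12]$. By Theorem~\ref{gurvits} and Jensen's inequality with weights $Q_{uv}/n$,
\[
\log\per A\ge\sum_{Q_{uv}>0}Q_{uv}\,\phi(Q_{uv})\ge n\,\phi\Big(\frac1n\sum_{u,v}Q_{uv}^2\Big)\ge n\,\phi(1/\delta).
\]
Since $e^{\phi(1/\delta)}=\delta(1-1/\delta)^{\delta-1}\ge\delta/e$, this proves (\ref{schrijver}).
\end{proof}

It remains to prove Theorem~\ref{cycle}. We write $\mu=\mu_n$ and $\rho=\min\{1,2\delta/\mu\}$. It suffices to find a cycle of length at least $(\rho-20\eps)n$ whenever $1/\eps$ is an integer, $\eps\le1/20$ and $\mu_2\ge\eps\mu$. We may assume that $\rho>20\eps$ and that $G$ is not complete. Then all degrees lie between $\eps\mu$ and $\mu$. We first cover almost $\rho n$ vertices by paths, and then link the paths through a small reserved set.

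\begin{lemma}\label{paths}
Let $m$ be a positive integer, and let $\delta$ be large in terms of $\eps$ and $m$. For every $R\subset V$ with $|R|\le2\eps n$, the graph $G-R$ contains disjoint paths with $m$ vertices each that together cover at least $(\rho-10\eps)n$ vertices.
\end{lemma}

\begin{proof}
Form a network with a source, a sink and two copies of $V$. The source is joined to the first copy, and the second copy to the sink, by arcs of capacity $1$. For each ordered pair $(u,v)$ of adjacent vertices there is an arc of capacity $1/(\eps\mu)$ from $u$ in the first copy to $v$ in the second.

A cut is given by the part $X$ of the first copy on the source side and the part $Y$ of the second copy on the sink side. Put $T=X\cap Y$, $S=V\setminus(X\cup Y)$, $t=|T|$ and $s=|S|$. At least $w(S,T)$ arcs go from $X$ to $Y$, so the capacity of the cut is at least
\[
n-(t-s)+\frac{w(S,T)}{\eps\mu}.
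\]
We show that this is at least $(\rho-2\eps)n$, and may assume $t>s$. If $s/(s+t)\ge\delta/\mu-\eps$, then $t-s\le n(1-2\delta/\mu+2\eps)$, as needed. Otherwise, Lemma~\ref{test} with $\alpha=s$, $\beta=t$, $M=\mu$ and all $z_C=0$ gives
\[
e(S,T)\le\frac{\mu st}{s+t}\le(\delta-\eps\mu)t.
\]
Then $w(S,T)\ge\eps\mu t$, and the capacity is at least $n$.

View a maximum flow as a matrix and average it with its transpose. This gives a symmetric matrix $Q$, supported on the edges, with entries in $[0,1/(\eps\mu)]$ and row sums $p_v\le1$ that add up to at least $(\rho-2\eps)n$. Replace by zero the rows and columns of $R$, and then, repeatedly, those of a vertex with $0<p_v<\eps$. We lose at most $4\eps n+2\eps n$ in total. Afterwards every $p_v$ is $0$ or at least $\eps$, and $P=\sum_vp_v\ge(\rho-8\eps)n$.

Put $K=\lceil m/\eps\rceil$ and $\sigma^2=K/(\eps^3\mu)$. Independently give each vertex $v$ the label $i\in\{1,\dots,K\}$ with probability $p_v/K$, and no label with probability $1-p_v$. An edge $uv$ whose ends have consecutive labels gets the weight $KQ_{uv}/(p_up_v)\le\sigma^2$.

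Given that $u$ has label $i<K$, the total weight of its edges to label $i+1$ is a sum of independent variables in $[0,\sigma^2]$ with mean $1$. Its variance is at most $\sigma^2$, so its expected excess over $1$ is at most $\sigma$. The same holds with the two labels interchanged. Removing all excesses leaves a fractional matching between labels $i$ and $i+1$ of expected weight at least $(1-2\sigma)P/K$. As this graph is bipartite, its maximum matching has at least that expected size.

These $K-1$ maximum matchings form a union $F$ of disjoint paths on the labelled vertices. The expected order of $F$ is $P$, and its expected number of components is at most $P/K+2\sigma P$. Cutting the components into paths with $m$ vertices wastes fewer than $m$ vertices in each. So some outcome covers at least $P-mn(1/K+2\sigma)\ge P-2\eps n$ vertices, provided that $\sigma\le\eps/(2m)$.
\end{proof}

The union bound in the next proof runs over small, greedily chosen subsets, in the spirit of Kleitman and Winston~\cite{KlW}.

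\begin{lemma}\label{reserve}
Put $\gamma=\eps^8/8$. If $\delta$ is large in terms of $\eps$, then there is a set $R\subset V$ with $|R|\le2\eps n$ and the following property. Let $X,Y\subset V\setminus R$ be disjoint with $|X|,|Y|\ge\eps^3n$, and let $Z\subset R$ with $|Z|\le\eps\gamma n/3$. Then there is a path from $X$ to $Y$ with at most $1/\gamma$ internal vertices, all in $R\setminus Z$.
\end{lemma}

\begin{proof}
Let $N(U)$ be the set of vertices that have a neighbor in $U$. Call $U$ small if $|U|\le n/(\gamma\mu)$. For small $U,U'$, let $B(U,U')$ consist of the vertices of $N(U)$ with at least $\gamma\mu$ neighbors outside $N(U')$.

Put each vertex into $R$ independently with probability $\eps$. By Chernoff's inequality, a given set of size at least $\gamma n$ has fewer than $\eps\gamma n/2$ vertices in $R$ with probability at most $e^{-\eps\gamma n/8}$. The number of pairs of small sets is at most $(e\gamma\mu)^{2n/(\gamma\mu)}$, which is less than $e^{\eps\gamma n/16}$ for large $\delta$. So we can choose $R$ such that $|R|\le2\eps n$ and every $B(U,U')$ of size at least $\gamma n$ has at least $\eps\gamma n/2$ vertices in $R$.

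Given $X,Y,Z$, put $W_0=X$ and $W_{j+1}=W_j\cup\big(N(W_j)\cap(R\setminus Z)\big)$. Start with $U_{-1}=\emptyset$. Obtain $U_j$ from $U_{j-1}$ by adding, as long as possible, a vertex of $W_j$ that enlarges the neighborhood of the current set by at least $\gamma\mu$. Then $U_j$ is a small subset of $W_j$, and each vertex of $W_j$ has fewer than $\gamma\mu$ neighbors outside $N_j=N(U_j)$. In particular, each vertex of $X$ has at least $\eps\mu/2$ neighbors in $N_0$, so $|N_j|\ge|N_0|\ge\eps^4n/2$.

A vertex of $N_j\cap(R\setminus Z)$ lies in $W_{j+1}$, and therefore not in $B(U_j,U_{j+1})$. So $B(U_j,U_{j+1})$ misses $R\setminus Z$ and has fewer than $\gamma n$ vertices. It follows that
\[
e(N_j,V\setminus N_{j+1})\le\gamma n\cdot\mu+n\cdot\gamma\mu=2\gamma\mu n.
\]
If $N_j$ misses $Y$, then (\ref{form}) gives $\partial N_j\ge\eps\mu\cdot\frac12\eps^4\cdot\eps^3n=4\gamma\mu n$, and hence $|N_{j+1}\setminus N_j|\ge2\gamma n$. Therefore $N_j$ meets $Y$ for some $j\le1/\gamma$. Since $N_j\subset N(W_j)$, the required path exists.
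\end{proof}

We finish with a depth-first search, as in~\cite{BKS}.

\begin{proof}[Proof of Theorem~\ref{cycle}]
Take $R$ from Lemma~\ref{reserve}, and fix a multiple $m$ of $1/\eps$ with $m\ge3/(\eps\gamma^2)$. Lemma~\ref{paths} gives $p$ disjoint paths in $G-R$, with $m$ vertices each, where $pm\ge(\rho-10\eps)n\ge\eps n$. Call the first $\eps m$ vertices of a path its head, and the last $\eps m$ its tail. The heads, or the tails, of at least $\eps p$ paths contain at least $\eps^3n$ vertices.

We maintain a set $Z\subset R$ and a stack of paths, both initially empty. A link is a path with at most $1/\gamma$ internal vertices, all in $R\setminus Z$. At the start all $p$ paths are unvisited. If the stack is empty, we push an unvisited path. Otherwise we look for a link from the tail of the top path to the head of an unvisited path. If there is one, we push that path and add the internal vertices of the link to $Z$. If there is none, we remove the top path and call it finished. At all times $|Z|\le p/\gamma\le n/(m\gamma)\le\eps\gamma n/3$.

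Each step lowers by one the number of unvisited paths minus the number of finished paths. We stop when these two numbers are equal. Since $Z$ only grows, no link goes from the tail of a finished path to the head of an unvisited one. By Lemma~\ref{reserve}, both numbers are less than $\eps p$, so the stack holds more than $(1-2\eps)p$ paths.

One more application of Lemma~\ref{reserve} links the tail of one of the top $\lceil\eps p\rceil$ paths to the head of one of the bottom $\lceil\eps p\rceil$. This closes a cycle through at least $(1-4\eps)p$ paths, which uses at least $(1-2\eps)m$ vertices of each. Its length is at least $(1-6\eps)pm\ge(\rho-16\eps)n$.
\end{proof}

\section{Applications}\label{appls}
Gu and Haemers~\cite{GH} gave eigenratio conditions for several further kinds of factors. For graphs of large minimum degree we can now determine the correct ratios.

A graph is {\bf $(k,s)$-factor-critical} if deleting any $s$ vertices leaves a graph with a $k$-factor. For $k=1$ and $s\ge2$, the condition in~\cite{GH} is $\mu_2/\mu_n>s/(s+2)$. To extend every matching of size $m$ to a perfect matching, they require $\mu_2/\mu_n>m/(m+1)$.

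\begin{theorem}\label{critical}
Let $s\ge1$, and suppose that $\delta\ge\mu_n/2+s$ and $\mu_2\ge s+2$. Then $G$ is $(k,s)$-factor-critical for every $k$ with $1\le k\le(\delta-s)/2$ and $k(n-s)$ even. If $n$ and $s$ are even, then every matching of size $s/2$ extends to a perfect matching.
\end{theorem}

\begin{proof}
Deleting $s$ vertices does not increase the largest Laplacian eigenvalue. It lowers the minimum degree by at most $s$, and also $\mu_2$ by at most $s$ (see~\cite{Fiedler}). So Theorem~\ref{factor} applies to the remaining graph. As $\mu_n>\delta$, we have $\delta>2s$. Hence $\delta-s\ge2$, and $k=1$ is allowed, which gives the last statement.
\end{proof}

Thus, for fixed $k$ and $s$, every fixed eigenratio above $1/2$ suffices once $\delta$ is large. Nearly balanced complete bipartite graphs show that $1/2$ cannot be lowered.

An {\bf $[a,b]$-factor} is a spanning subgraph with all degrees between $a$ and $b$. The condition in~\cite{GH} is $\mu_2/\mu_n\ge1-\frac{b}{a(b+1)}$.

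\begin{theorem}\label{ab}
Let $a<b$ be positive integers, and let $\delta\ge a(a+b)/b$. If
\[
\frac{\delta}{\mu_n}\ge\frac{a}{a+b},
\]
then $G$ has an $[a,b]$-factor.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{test} with $\alpha=a$, $\beta=b$, $M=(a+b)\delta/a$ and all $z_C=0$. Together with (\ref{w}), this gives
\[
w(S,T)\ge\delta|T|-\frac{\delta\left(a^2|T|+b^2|S|\right)}{a(a+b)}=\frac{\delta b}{a(a+b)}\big(a|T|-b|S|\big).
\]
So $w(S,T)\ge a|T|-b|S|$ whenever the right side is positive, and Theorem~\ref{criteria}(iii) applies.
\end{proof}

The ratio $a/(a+b)$ is best possible, even with $\mu_2$ in place of $\delta$, because $K_{s,t}$ has no $[a,b]$-factor when $at>bs$.

\begin{remark}
For $2\le k\le\delta-2$, the proof of Theorem~\ref{factor} only uses that $\partial C\ge\delta$ for all components but one. In this range the hypothesis $\mu_2\ge2$ can therefore be weakened to $\mu_2\ge1$.
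\end{remark}

For graphs with $\delta\ge\mu_n/2$ and suitable bounds on $\delta$ and $\mu_2$, Theorem~\ref{factor} gives a $2$-factor and Theorem~\ref{cycle} gives a cycle through almost all vertices. Our methods do not produce a Hamilton cycle, but we expect that Dirac's theorem itself extends in the same way.

\begin{conjecture}
There is a constant $C$ such that every graph with $\delta\ge\mu_n/2$ and $\mu_2\ge C$ is Hamiltonian.
\end{conjecture}

The Petersen graph has $\delta=3$, $\mu_n=5$ and $\mu_2=2$, so $C$ would have to exceed $2$.

\begin{thebibliography}{99}

\bibitem{BKS} I. Ben-Eliezer, M. Krivelevich and B. Sudakov, The size Ramsey number of a directed path, {\em J. Combin. Theory Ser. B} 102 (2012), 743--755.

\bibitem{BH05} A.E. Brouwer and W.H. Haemers, Eigenvalues and perfect matchings, {\em Linear Algebra Appl.} 395 (2005), 155--162.

\bibitem{BH12} A.E. Brouwer and W.H. Haemers, {\em Spectra of Graphs}, Springer, 2012.

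\bibitem{CKO} D. Christofides, D. K\"uhn and D. Osthus, Edge-disjoint Hamilton cycles in graphs, {\em J. Combin. Theory Ser. B} 102 (2012), 1035--1060.

\bibitem{CK} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs, {\em Combinatorica} 29 (2009), 299--326.

\bibitem{Dirac} G.A. Dirac, Some theorems on abstract graphs, {\em Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.

\bibitem{EJKS} H. Enomoto, B. Jackson, P. Katerinis and A. Saito, Toughness and the existence of $k$-factors, {\em J. Graph Theory} 9 (1985), 87--95.

\bibitem{Fiedler} M. Fiedler, Algebraic connectivity of graphs, {\em Czechoslovak Math. J.} 23 (1973), 298--305.

\bibitem{GN} C.D. Godsil and M.W. Newman, Eigenvalue bounds for independent sets, {\em J. Combin. Theory Ser. B} 98 (2008), 721--734.

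\bibitem{GZ} G. Greaves and H. Zhu, A proof of Haemers' toughness conjecture, arXiv:2605.15738.

\bibitem{GH} X. Gu and W.H. Haemers, Graph toughness from Laplacian eigenvalues, {\em Algebr. Comb.} 5 (2022), 53--61.

\bibitem{GL} X. Gu and M. Liu, A tight lower bound on the matching number of graphs via Laplacian eigenvalues, {\em European J. Combin.} 101 (2022), 103468.

\bibitem{Gur} L. Gurvits, Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation, arXiv:1106.2844.

\bibitem{Kat} P. Katerinis, Minimum degree of a graph and the existence of $k$-factors, {\em Proc. Indian Acad. Sci. Math. Sci.} 94 (1985), 123--127.

\bibitem{KW} P. Katerinis and D.R. Woodall, Binding numbers of graphs and the existence of $k$-factors, {\em Quart. J. Math. Oxford} (2) 38 (1987), 221--228.

\bibitem{KlW} D.J. Kleitman and K.J. Winston, On the number of graphs without $4$-cycles, {\em Discrete Math.} 41 (1982), 167--172.

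\bibitem{Lov} L. Lov\'asz, Subgraphs with prescribed valencies, {\em J. Combin. Theory} 8 (1970), 391--416.

\bibitem{LP} L. Lov\'asz and M.D. Plummer, {\em Matching Theory}, North-Holland, 1986.

\bibitem{LLT} M. Lu, H. Liu and F. Tian, Laplacian spectral bounds for clique and independence numbers of graphs, {\em J. Combin. Theory Ser. B} 97 (2007), 726--732.

\bibitem{MTWZ} J. Ma, Q. Tang, Y. Wang and Z. Zheng, On Spielman's Laplacian eigenratio conjecture and related problems, arXiv:2604.17907.

\bibitem{Sch} A. Schrijver, Counting $1$-factors in regular bipartite graphs, {\em J. Combin. Theory Ser. B} 72 (1998), 122--135.

\bibitem{Tutte} W.T. Tutte, The factors of graphs, {\em Canad. J. Math.} 4 (1952), 314--328.

\bibitem{XZS} J. Xue, M. Zhai and J. Shu, Fractional matching number and eigenvalues of a graph, {\em Linear Multilinear Algebra} 67 (2019), 2565--2574.

\end{thebibliography}

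\end{document}
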